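# SHORT PROOFS OF THE SUMMATION TEST AND THE STRONG LAW FOR GAPPED LOCAL ALIGNMENT

Claude

*Autonomous unpublished manuscript*

Elementary proofs are given of Chan's summation test for gap penalties and of his large deviation rate and logarithmic strong law for the local alignment score. The upper bounds come from a union bound, and the lower bounds from one type class and Chebyshev's inequality. No change of measure and no limit theorem for gapless alignments is needed.

*AMS subject classifications.* Primary 60F10, 60F15; secondary 92D20.

*Key words and phrases.* Sequence alignment, large deviations, method of types, second moment method.

**1. Introduction.** A local alignment of two DNA or protein sequences earns a score for each pair of letters that it matches and pays a penalty $\Delta+\gamma(k)$ for each gap of length $k$. To judge an observed score, one needs to know how the best score grows for unrelated sequences of length $n$. Data on insertions and deletions favor slowly growing functions $\gamma$ (cf. [6]), so the answer is wanted for power law and logarithmic penalties as well as affine ones.

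The strong law for gapless alignments is due to Dembo, Karlin and Zeitouni [4]. For penalties that grow linearly in $k$, Arratia and Waterman [2] found a transition between linear and logarithmic growth of the score, and Zhang [8] proved a strong law in the logarithmic phase. Grossmann and Yakir [5] identified the tail rate of a superadditive process with negative drift as the zero of a limiting log moment generating function, and applied this to alignments. Chan [3] treated general concave penalties. He proved a summation test, suggested by a heuristic of Mott and Tribe [7], and obtained the large deviation rate and the strong law whenever $\gamma(k)/\log k\to\infty$. We know of no later proof of these two theorems.

The argument in [3] uses an importance sampling scheme for the upper bounds. For the lower bounds it introduces a second sequence of log moment generating functions, shows in an appendix that the two sequences have the same limit, and tilts a random walk up to a stopping time. Both theorems also depend on the strong law of [4]. Here the sampling scheme is replaced by a union bound, and the second sequence by the inequality $f\le f^{\varepsilon}$ for $f,\varepsilon\in(0,1]$. One direct count, Lemma 2, replaces both the tilting and the appeal to [4].

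Several ingredients are borrowed. Counting matches of a fixed type by the second moment method goes back to [1] and [4]. Joining a pair of words to a pair with the two sequences exchanged occurs in [3], (A4), where it serves to equalize lengths. We use it also to bound conditional probabilities, which is all that the variance estimate requires. The functions $\psi_\kappa$, their elementary properties and the chaining inequality (2.10) are from [3], and are proved again below.

Section 2 contains the two lemmas and the summation test. Section 3 deduces the large deviation rate and the strong law. Both theorems are proved under the hypotheses of [3].

**2. Two bounds and the summation test.** Let $\mathcal A$ be a finite alphabet and $K$ a symmetric real matrix indexed by $\mathcal A$. The gap penalty $g:\{0,1,\dots\}\to[0,\infty)$ is nondecreasing and concave with $g(0)=0$, and is therefore subadditive. Write $g(k)=\Delta+\gamma(k)$ for $k\ge1$, with $\gamma(1)=0$.

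An alignment of $\mathbf x_m=x_1\cdots x_m$ and $\mathbf y_n=y_1\cdots y_n$ is a set $\mathbf z$ of $u\ge1$ matches $(i(t),j(t))$, where $1\le i(1)<\dots<i(u)\le m$ and $1\le j(1)<\dots<j(u)\le n$. Its scores without and with end gaps are

$$
\begin{aligned}
S_{\mathbf z}&=\sum_{t=1}^{u}K(x_{i(t)},y_{j(t)})-\sum_{t=1}^{u-1}\big[g(i(t+1)-i(t)-1)+g(j(t+1)-j(t)-1)\big],\\
R_{\mathbf z}&=S_{\mathbf z}-g(i(1)-1)-g(j(1)-1)-g(m-i(u))-g(n-j(u)).
\end{aligned}
$$

The local score is $H(\mathbf x_m,\mathbf y_n)=\max_{\mathbf z}S_{\mathbf z}$ and the global score is $G(\mathbf x_m,\mathbf y_n)=\max_{\mathbf z}R_{\mathbf z}$. We abbreviate $H(\mathbf x_n,\mathbf y_n)$ to $H_n$, which is nondecreasing in $n$. Clearly $H(\mathbf x_m,\mathbf y_n)\ge G(\mathbf v,\mathbf w)$ for all segments $\mathbf v$ of $\mathbf x_m$ and $\mathbf w$ of $\mathbf y_n$. Since $K$ is symmetric and $g$ is subadditive,

$$
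G(\mathbf v,\mathbf w)=G(\mathbf w,\mathbf v),\qquad G(\mathbf v\mathbf v',\mathbf w\mathbf w')\ge G(\mathbf v,\mathbf w)+G(\mathbf v',\mathbf w').\tag{2.1}
$$

All the letters $x_i,y_j$ are independent with a common law $\mu$ of full support, and $\mu$ also denotes the product law on words. We assume that $EK(x_1,y_1)<0<K_{\max}:=\max K$. Then $M(\theta)=Ee^{\theta K(x_1,y_1)}$ equals $1$ at a unique $\theta_*>0$, with $M<1$ on $(0,\theta_*)$ and $M>1$ on $(\theta_*,\infty)$.

By (2.1) and Fekete's lemma, $\beta=\lim_n EG(\mathbf x_n,\mathbf y_n)/n$ exists. As in [3], $g$ lies in the *linear domain* if $\beta>0$. It lies in the *logarithmic domain* if $P\{\tau_1<H_n/\log n<\tau_2\}\to1$ for some $0<\tau_1<\tau_2<\infty$.

THEOREM 1 (Chan [3]).

(a) *If $\sum_{k\ge1}e^{-\widehat\theta\gamma(k)}<\infty$ for some $\widehat\theta<\theta_*$, then $g$ is in the logarithmic domain once $\Delta$ is large enough.*

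(b) *If $\sum_{k\ge1}e^{-\widehat\theta\gamma(k)}=\infty$ for some $\widehat\theta>\theta_*$, then $g$ is in the linear domain for every $\Delta$.*

(c) *For $\gamma(k)=\delta\log k$ with $\delta>0$, the conclusion of* (a) *holds when $\delta>1/\theta_*$, and that of* (b) *when $\delta<1/\theta_*$.*

For $m,n\ge\kappa$, let $G_\kappa(\mathbf x_m,\mathbf y_n)$ be the maximum of $R_{\mathbf z}$ over alignments with exactly $\kappa$ matches, the first being $(1,1)$. Thus $G_\kappa\le G$. For $\theta>0$, put

$$
h_\kappa(\theta)=\sum_{m,n\ge\kappa}Ee^{\theta G_\kappa(\mathbf x_m,\mathbf y_n)},\qquad \psi_\kappa(\theta)=\log h_\kappa(\theta),\qquad D(\theta)=\sum_{k\ge0}e^{-\theta g(k)}.
$$

Since $G_1(\mathbf x_m,\mathbf y_n)=K(x_1,y_1)-g(m-1)-g(n-1)$,

$$
h_1(\theta)=M(\theta)D(\theta)^2=M(\theta)\Big[1+e^{-\theta\Delta}\sum_{k\ge1}e^{-\theta\gamma(k)}\Big]^2.\tag{2.2}
$$

Cutting an optimal alignment just before its $(\kappa+1)$st match gives

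$$
e^{\theta G_{\kappa+\eta}(\mathbf x_m,\mathbf y_n)}\le\sum_{r=\kappa}^{m-\eta}\sum_{s=\kappa}^{n-\eta}e^{\theta G_\kappa(\mathbf x_r,\mathbf y_s)}\,e^{\theta G_\eta(x_{r+1}\cdots x_m,\;y_{s+1}\cdots y_n)}.
$$

The two factors in each term are independent. Taking expectations and summing over $m,n$, we obtain

$$
h_{\kappa+\eta}(\theta)\le h_\kappa(\theta)h_\eta(\theta).\tag{2.3}
$$

The next two lemmas supply the upper and lower bounds for both theorems.

LEMMA 1. *Let $\theta>0$ and suppose that $C:=\sum_{\kappa\ge1}h_\kappa(\theta)<\infty$. Then*

$$
P\{H(\mathbf x_m,\mathbf y_n)\ge c\}\le Cmn\,e^{-\theta c}\tag{2.4}
$$

*for all $m,n,c$, and $\limsup_n H_n/\log n\le2/\theta$ a.s.*

PROOF. If an alignment with $\kappa$ matches has $S_{\mathbf z}\ge c$, then $G_\kappa\ge c$ for the two segments running from its first match to its last. Apply Markov's inequality to $e^{\theta G_\kappa}$, and sum over $\kappa$, the two lengths and the at most $mn$ pairs of starting points. This gives (2.4).

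For $\varepsilon>0$, it follows that $P\{H_n\ge(2+\varepsilon)\theta^{-1}\log n\}\le Cn^{-\varepsilon}$, which is summable along $n=2^j$. The Borel–Cantelli lemma and the monotonicity of $H_n$ complete the proof. □

LEMMA 2. *Let $\theta>0$ and suppose that $Ee^{\theta G(\mathbf x_r,\mathbf y_s)}>1$ for some $r,s\ge1$. Then:*

(a) *$\limsup\,-c^{-1}\log P\{H(\mathbf x_m,\mathbf y_n)\ge c\}\le\theta$ when $c\to\infty$ and $\min\{m,n\}/c\to\infty$;*

(b) *$\liminf_n H_n/\log n\ge2/\theta$ a.s.*

PROOF. *Step 1. Choice of a type class.* Regard $(\mathbf v,\mathbf w)\in\mathcal A^{r\ell}\times\mathcal A^{s\ell}$ as a list of $\ell$ pairs of blocks $(\mathbf v^{(t)},\mathbf w^{(t)})\in\mathcal A^r\times\mathcal A^s$. A type class consists of all the rearrangements of one list. There are at most $(\ell+1)^{|\mathcal A|^{r+s}}$ classes, and on each class $T$ the sum $\sum_tG(\mathbf v^{(t)},\mathbf w^{(t)})$ has a constant value $\sigma_T$. By independence,

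$$
\sum_T(\mu\times\mu)(T)\,e^{\theta\sigma_T}=\big[Ee^{\theta G(\mathbf x_r,\mathbf y_s)}\big]^{\ell}.
$$

The right side grows exponentially in $\ell$, while the number of terms grows polynomially. We may therefore fix $\ell$ and a class $T$ for which $p=(\mu\times\mu)(T)$ and $\sigma=\sigma_T$ satisfy

$$
pe^{\theta\sigma}>1.\tag{2.5}
$$

In particular $\sigma>0$. By (2.1), $G\ge\sigma$ on $T$.

Let $A$ be the projection of $T$ on its first coordinate, and let $\alpha=\mu(A)$. Any two words of $A$ differ by a permutation of blocks. Applying that permutation to both coordinates preserves $T$ and $\mu$, so the sections of $T$ over the words of $A$ all have the same measure, necessarily $p/\alpha$. The sections in the other direction are subsets of $A$. Hence, for all $\mathbf v$ and $\mathbf w$ respectively,

$$
\mu\{\mathbf w:(\mathbf v,\mathbf w)\in T\}\le p/\alpha,\qquad \mu\{\mathbf v:(\mathbf v,\mathbf w)\in T\}\le\alpha.\tag{2.6}
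$$

*Step 2. Exchange of the sequences.* Let $L=(r+s)\ell$. Call two words $X,Y$ of length $L$ *linked* if

$$
X=\mathbf v\mathbf w',\quad Y=\mathbf w\mathbf v'\qquad\text{with }(\mathbf v,\mathbf w)\in T\text{ and }(\mathbf v',\mathbf w')\in T.
$$

By (2.1), linked words have $G(X,Y)\ge2\sigma$. Independent random words are linked with probability $p^2$. Conditioning on either word fixes the first coordinate of one pair and the second coordinate of the other. By (2.6), the conditional probability of a link is therefore at most $(p/\alpha)\alpha=p$.

For words of length $kL$, write $X\sim Y$ if each of the $k$ consecutive length $L$ pieces of $X$ is linked to the corresponding piece of $Y$. Then $X\sim Y$ implies $G(X,Y)\ge2k\sigma$. For independent random words, with $q=p^k$,

$$
P\{X\sim Y\}=q^2,\qquad P\{X\sim Y\mid X\}\le q,\qquad P\{X\sim Y\mid Y\}\le q.\tag{2.7}
$$

To prove (a), take $k=\lceil c/(2\sigma)\rceil$. Eventually $kL\le\min\{m,n\}$, and then (2.5) gives

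$$
P\{H(\mathbf x_m,\mathbf y_n)\ge c\}\ge P\{\mathbf x_{kL}\sim\mathbf y_{kL}\}=p^{2k}\ge e^{-\theta(c+2\sigma)}.
$$

*Step 3. The count.* For $k\ge1$, let $N=\lceil e^{\theta\sigma k}\rceil$ and $n_k=kLN$. Cut $\mathbf x_{n_k}$ and $\mathbf y_{n_k}$ into words $X_1,\dots,X_N$ and $Y_1,\dots,Y_N$ of length $kL$. Let $Z$ be the number of pairs $(i,j)$ with $X_i\sim Y_j$, so that $EZ=N^2q^2$.

Two of these events are independent if they have no word in common. If they have exactly one word in common, then conditioning on it and using (2.7) bounds their joint probability by $q^3$. Thus $\operatorname{Var}Z\le N^2q^2+2N^3q^3$. Since $Nq\ge(pe^{\theta\sigma})^k>1$, Chebyshev's inequality yields

$$
P\{H_{n_k}<2k\sigma\}\le P\{Z=0\}\le\frac1{(Nq)^2}+\frac2{Nq}\le3(pe^{\theta\sigma})^{-k}.\tag{2.8}
$$

This is summable in $k$. So, almost surely, $H_n\ge2k\sigma$ for all large $k$ and all $n_k\le n<n_{k+1}$. As $\log n_{k+1}\sim\theta\sigma k$, (b) follows. □

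PROOF OF THEOREM 1. Since $G(x_1,y_1)=K(x_1,y_1)$, Lemma 2 applies with $r=s=1$ to every $\theta>\theta_*$. Whatever the gap penalty, we therefore have

$$
\liminf_{n\to\infty}H_n/\log n\ge2/\theta_*\qquad\text{a.s.}\tag{2.9}
$$

(a) Convergence of the series forces $\widehat\theta>0$, so $M(\widehat\theta)<1$. By (2.2), $h_1(\widehat\theta)<1$ for all large $\Delta$. Then $\sum_\kappa h_\kappa(\widehat\theta)\le\sum_\kappa h_1(\widehat\theta)^\kappa<\infty$ by (2.3). Lemma 1 gives $\limsup H_n/\log n\le2/\widehat\theta$ a.s., which with (2.9) proves (a).

(b) Cut $\mathbf x_{\lambda n}$ and $\mathbf y_{\lambda n}$ into $\lambda$ blocks of length $n$, and join optimal local alignments of corresponding blocks. Counting end gaps, this adds at most $2(\lambda+1)$ gaps, each shorter than $2n$. Hence

$$
EG(\mathbf x_{\lambda n},\mathbf y_{\lambda n})\ge\lambda EH_n-2(\lambda+1)g(2n),\tag{2.10}
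$$

and letting $\lambda\to\infty$ gives $n\beta\ge EH_n-2g(2n)$. As $H_n\ge\min K$, Fatou's lemma and (2.9) show that $\liminf EH_n/\log n\ge2/\theta_*$.

Fix $\delta\in(1/\widehat\theta,1/\theta_*)$. Since $\sum k^{-\widehat\theta\delta}$ converges and $\sum e^{-\widehat\theta\gamma(k)}$ does not, $\gamma(k)\le\delta\log k$ for infinitely many $k$. Along the corresponding values $n=\lfloor k/2\rfloor$,

$$
n\beta\ge[\,2/\theta_*-2\delta-o(1)\,]\log n,
$$

so $\beta>0$.

(c) In the first case apply (a) with $\widehat\theta\in(1/\delta,\theta_*)$. In the second apply (b) with $\widehat\theta=1/\delta$. □

Lowering $\Delta$ can only raise the scores. The linear growth in (b) therefore persists even if $\Delta$ is too small for $g$ to be concave.

**3. The large deviation rate and the strong law.** When $\gamma$ grows faster than the logarithm, the ranges of $\theta$ covered by Lemmas 1 and 2 meet, and their common endpoint determines both limits.

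THEOREM 2 (Chan [3]). *Suppose that $\gamma(k)/\log k\to\infty$. Then $\psi(\theta)=\lim_{\kappa\to\infty}\psi_\kappa(\theta)/\kappa$ exists and is finite and convex on $(0,\infty)$. For all large $\Delta$,*

$$
\psi\text{ has exactly one positive zero }\widetilde\theta.\tag{3.1}
$$

*Whenever* (3.1) *holds:*

(a) *$-c^{-1}\log P\{H(\mathbf x_m,\mathbf y_n)\ge c\}\to\widetilde\theta$ as $c\to\infty$, provided that $\min\{m,n\}/c\to\infty$ and $\log(mn)=o(c)$;*

(b) *$H_n/\log n\to2/\widetilde\theta$ a.s.*

PROOF. The hypothesis makes $D(\theta)$ finite for every $\theta>0$. An alignment of $\mathbf x_r$ and $\mathbf y_s$ with $\kappa$ matches leaves $r-\kappa$ and $s-\kappa$ letters in gaps. By the subadditivity of $g$,

$$
G_\kappa(\mathbf x_r,\mathbf y_s)\le\kappa K_{\max}-g(r-\kappa)-g(s-\kappa).\tag{3.2}
$$

Thus $M(\theta)^\kappa\le h_\kappa(\theta)\le e^{\theta\kappa K_{\max}}D(\theta)^2$, where the lower bound is the term $m=n=\kappa$ of $h_\kappa$. By (2.3) and Fekete's lemma, $\psi$ exists and

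$$
\log M(\theta)\le\psi(\theta)\le\min\{\psi_1(\theta),\,\theta K_{\max}\}.\tag{3.3}
$$

Each $\psi_\kappa$ is convex by Hölder's inequality, so $\psi$ is convex and continuous. By (3.3), $\psi(0+)=0$, and hence $\psi(\theta)/\theta$ is nondecreasing.

For large $\Delta$, (2.2) and (3.3) give $\psi(\theta_*/2)<0\le\psi(\theta_*)$, so $\psi$ has a positive zero. Every such zero exceeds $\theta_*/2$, and convexity makes $\psi$ negative between $\theta_*/2$ and that zero. This proves (3.1).

Now assume only (3.1). Since $\psi(\theta)/\theta$ is nondecreasing, $\psi$ is negative on $(0,\widetilde\theta)$ and positive on $(\widetilde\theta,\infty)$.

If $0<\theta<\widetilde\theta$, then $h_\kappa(\theta)^{1/\kappa}\to e^{\psi(\theta)}<1$, so Lemma 1 applies.

If $\theta>\widetilde\theta$, we claim that Lemma 2 applies. Otherwise $Ee^{\theta G_\kappa(\mathbf x_r,\mathbf y_s)}\le Ee^{\theta G(\mathbf x_r,\mathbf y_s)}\le1$ for all $\kappa$ and all $r,s\ge\kappa$. For $0<\varepsilon<1$, a number in $[0,1]$ is at most its $\varepsilon$th power, so (3.2) gives

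$$
h_\kappa(\theta)\le\sum_{r,s\ge\kappa}\big[Ee^{\theta G_\kappa(\mathbf x_r,\mathbf y_s)}\big]^{\varepsilon}\le e^{\varepsilon\theta\kappa K_{\max}}D(\varepsilon\theta)^2.
$$

Then $\psi(\theta)\le\varepsilon\theta K_{\max}$ for every such $\varepsilon$, contradicting $\psi(\theta)>0$.

Let $\theta\uparrow\widetilde\theta$ in Lemma 1 and $\theta\downarrow\widetilde\theta$ in Lemma 2. Since $\log(mn)=o(c)$, (2.4) and Lemma 2(a) prove (a). The two almost sure bounds prove (b). □
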